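\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\TV}{\mathrm{TV}}

\title{The Optimal Bias-Accuracy-Privacy Tradeoff for Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamath, Mouzakis, Regehr, Singhal, Steinke, and Ullman proved that a differentially private mean estimator cannot have both small bias and small error. Their bounds do not match when the bias is very small. We determine the tradeoff up to constant factors. For $d$-dimensional distributions with bounded covariance and mean in a fixed ball, and for $\eps\le1$, the least mean squared error of an $(\eps,\delta)$-DP estimator with $n$ samples and bias at most $\beta\le1/4$ is
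\[
\Theta\left(\min\left\{\frac{d}{n\eps}+\frac{d^2}{n^2\eps^2\beta^2},\ \frac{d}{n\delta}\right\}\right).
\]
For unbiased estimators we also find the leading constant. In one dimension, we obtain the rate for all $\eps$, all $\delta$, and moment bounds of every order $\lambda>1$.

The upper bound in high dimensions loses no logarithms and holds even for $\delta=0$. It comes from an exponential mechanism whose bias can be computed exactly by integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

Private mean estimators usually limit the influence of each sample by clipping it, and clipping moves the expected value of the estimate. This is a problem whenever estimates are later averaged, since averaging removes noise and leaves bias in place. Kamath, Mouzakis, Regehr, Singhal, Steinke, and Ullman~\cite{KMRSSU23} showed that the problem is not specific to clipping. Their \emph{trilemma} says that every private estimator with low bias has a large mean squared error (MSE) on some distribution of bounded variance.

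The trilemma is known to be tight when the privacy parameter $\delta$ is very small compared to the bias. Otherwise there is a polynomial gap, which includes the case of unbiased estimators and which \cite{KMRSSU23} pose as an open problem. In this paper we close the gap, and we then solve the same problem in any dimension.

\subsection{Differential Privacy and Minimax Risk}

\begin{defn}[Differential Privacy \cite{DMNS06}]
Let $0\le\eps<\infty$ and $\delta\in[0,1]$. A randomized algorithm $M$ on datasets of size $n$ is \emph{$(\eps,\delta)$-DP} if $\Pr[M(x)\in E]\le e^\eps\Pr[M(x')\in E]+\delta$ for all events $E$ and all $x,x'$ that differ in one entry. When $\delta=0$ we say that $M$ is $\eps$-DP, or pure DP.
\end{defn}

We use freely that DP is preserved by post-processing and that the parameters add under adaptive composition~\cite{DR14}. We always assume $(\eps,\delta)\neq(0,0)$.

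Let $\|\cdot\|$ be the Euclidean norm and $\B=\{x\in\R^d:\|x\|\le1/2\}$. For $\lambda>1$, let $\cP_{\lambda,d}$ be the set of distributions on $\R^d$ whose mean $\mu$ lies in $\B$ and which satisfy
\[
\E|\ip{u}{X-\mu}|^\lambda\le1\qquad\text{for all unit vectors }u.
\]
For $d=1$ this is the class of \cite{KMRSSU23}, translated by $1/2$. The \emph{bias} and \emph{MSE} of an estimator $M$ are the suprema over $\cP_{\lambda,d}$ of $\|\E M(X)-\mu\|$ and $\E\|M(X)-\mu\|^2$, where $X$ consists of $n$ independent samples. We study
\[
\cR_{\lambda,d}(n,\eps,\delta,\beta)=\inf\{\text{MSE of }M:\ M\text{ is $(\eps,\delta)$-DP and has bias at most }\beta\}.
\]
The symbols $\lesssim,\gtrsim,\asymp$ hide constants that depend only on $\lambda$. We read $1/0$ as $\infty$.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:general}, gives the order of $\cR_{\lambda,d}$. Theorem~\ref{thm:variance} is its special case for bounded covariance, and Theorem~\ref{thm:unbiased} gives the leading constant for unbiased estimators. The lower bounds are in Section~\ref{sec:lower}. The matching upper bounds need two new estimators: one for large $\eps$ in one dimension (Section~\ref{sec:onedim}), and one for high dimensions (Section~\ref{sec:highdim}).

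\subsection{Overview of Results}

For $d=1$, $\lambda=2$, $\beta\le1/100$, and $0<\delta\le\eps^2/200\le1$, the main theorem of \cite{KMRSSU23} states that
\begin{equation}\label{eq:old}
\cR_{2,1}\gtrsim\min\left\{\frac1{n^2\eps^2\beta^2},\ \frac1{n^2\eps\sqrt\delta}\right\}.
\end{equation}
The first entry is attained by the noisy clipped mean. The second entry turns out to be too small by a factor of $n\eps/\sqrt\delta$.

\begin{thm}[Optimal Trilemma for Bounded Covariance]\label{thm:variance}
For all $n,d\ge1$, $\eps\in[0,1]$, $\delta\in[0,1]$, and $\beta\in[0,1/4]$,
\[
\cR_{2,d}(n,\eps,\delta,\beta)\asymp\min\left\{\frac{d}{n\eps}+\frac{d^2}{n^2\eps^2\beta^2},\ \frac{d}{n\delta}\right\}.
\]
\end{thm}

The first entry is attained under pure DP. The second is attained by the \emph{name-and-shame} estimator, which averages a random $\delta$ fraction of the data in the clear. No combination of the two does better by more than a constant. For $d=1$ and $\beta^2\le1/(n\eps)$, the transition takes place at $\delta\asymp n\eps^2\beta^2$, rather than at $\delta\asymp\beta^4\eps^2$ as \eqref{eq:old} suggested. When no bias is allowed, even the constant is determined, and it does not depend on $\eps$.

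\begin{thm}[Name-and-Shame Is Optimal Among Unbiased Estimators]\label{thm:unbiased}
For all $n,d\ge1$, all finite $\eps\ge0$, and all $\delta\in(0,1]$,
\[
\frac{d}{n\delta}\le\cR_{2,d}(n,\eps,\delta,0)\le\frac{d+1/4}{n\delta}.
\]
For $d=1$ we also have $\cR_{2,1}(n,\eps,\delta,0)\le\frac1{n\delta}+\frac2{n^2\eps^2}$.
\end{thm}

In particular, if $\delta\le1/n$, then every unbiased private estimator has MSE at least $d$, however many samples it is given.

\paragraph{Other Moments and Large $\eps$.}
To state the general result, put
\[
N=\frac nd,\qquad\kappa=2\sinh(\eps/2)+\delta,\qquad v_0=\max\bigl\{1,(N\min\{\kappa,1\})^{1/\lambda}\bigr\},\qquad V=\max\bigl\{v_0,\beta^{-1/(\lambda-1)}\bigr\}.
\]
One can think of $v_0$ as the clipping radius that is best when bias is ignored, and of $V$ as the radius that the bias constraint forces. For $v\ge1$ let
\[
F(v)=\frac{v^{2-\lambda}}N+\min\left\{\frac{v^2}{N^2\kappa^2},\ \frac{v^{2-\lambda}}{N\delta}\right\}.
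\]

\begin{thm}[Optimal Bias-Accuracy-Privacy Tradeoff]\label{thm:general}
Let $\lambda>1$, $n\ge1$, and $\beta\in[0,1/4]$. Suppose that one of the following holds:
\[
\text{(a) } d=1;\qquad\quad\text{(b) }\eps\le1\text{ and }\lambda\le2;\qquad\quad\text{(c) }\delta\le\eps^2\le1.
\]
Then, with the supremum taken over finite $v$,
\[
\cR_{\lambda,d}(n,\eps,\delta,\beta)\asymp\rho:=\frac1N+\sup_{v_0\le v\le V}F(v).
\]
\end{thm}

The supremum is easy to evaluate. If $\lambda<2$, then $F$ is increasing, so $\rho\asymp F(V)$, which is infinite when $\beta=0$. If $\lambda\ge2$, the first summand of $F$ is at most $1/N$. The second increases up to $v_c=(N\kappa^2/\delta)^{1/\lambda}$ and does not increase afterwards. Since $\kappa\ge\delta$, we have $\max\{1,v_c\}\ge v_0$, so the second summand is largest at $\min\{V,\max\{1,v_c\}\}$. This gives
\begin{equation}\label{eq:explicit}
\rho\asymp\frac1N+\min\left\{\frac{V^2}{N^2\kappa^2},\ \frac1{N\delta}\min\Bigl\{1,\frac\delta{N\kappa^2}\Bigr\}^{1-2/\lambda}\right\}\qquad(\lambda\ge2),
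\end{equation}
where the second entry is $\infty$ for $\delta=0$. Theorem~\ref{thm:variance} follows by taking $\lambda=2$. Indeed, for $\eps\le1$ we have $\kappa\asymp\eps+\delta$ and $V^2\asymp N\kappa+\beta^{-2}$, and for $\delta>\eps$ both formulas are of order $1/(N\delta)$.

We note three further consequences.
\begin{itemize}
\item For $d=1$, $\lambda=4$, $\beta=0$, and $\delta\le\eps^2\le1$, the rate is $1/n+1/(n^{3/2}\eps\sqrt\delta)$. This is the upper bound that \cite{KMRSSU23} prove under a fourth moment assumption. It exceeds \eqref{eq:old} by the factor $\sqrt n$ that they ask about. So that factor is necessary, and their estimator is optimal.
\item For $d=1$, $\delta=0$, and large $\eps$, the privacy term decays like $e^{-\eps}$. The lower bound of \cite{KMRSSU23} decays like $e^{-2\eps}$ and their upper bound like $\eps^{-2}$.
\item The dimension enters only through $N=n/d$. To get bias $v^{1-\lambda}$ by the usual method, one clips to radius $v\sqrt d$ and adds noise. Compared with the optimal term $v^2/(N\eps)^2$, this loses a factor $\log(1/\delta)$ with Gaussian noise and a factor $d$ with the $K$-norm noise~\cite{HT10} needed for pure DP. Neither loss is inherent.
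\end{itemize}

\subsection{Our Techniques}

\paragraph{Negative Results via Contraction (\S\ref{sec:contraction}).}
The hard distributions place a small mass $p$ far from the origin. If $np\ll1$, a typical dataset contains no far point. The part of the output distribution that escapes the $e^\eps$ bound then has mass about $np\delta$, which is much less than $\delta$. An estimator that shifts its mean through this part must make very large errors on it. We express this by showing that the Le Cam divergence between two output distributions is $O((np\kappa)^2+np\delta)$. A lower bound on the variance follows from Cauchy--Schwarz.

\paragraph{Negative Results via Fingerprinting (\S\ref{sec:fingerprinting}).}
For $d>1$ and $\lambda>2$, the far points must be spread over many directions, so we draw them from a Gaussian and use a fingerprinting argument. Bounding the contribution of $\delta$ one sample at a time would be too lossy. We bound it for all samples together, through the operator norm of a Gaussian matrix.

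\paragraph{Estimation for Large $\eps$ (\S\ref{sec:onedim}).}
We round each sample at random to zero or to a nearby dyadic value and add geometric noise to the counts. Each sample is rounded to zero at least half of the time. As a result, a replacement costs $\eps$ rather than $2\eps$, even though it affects two counts.

\paragraph{Estimation in High Dimensions (\S\ref{sec:highdim}).}
We do not clip the norms of the samples in the final stage. Instead we draw a vector $\theta$ from an exponential mechanism whose score clips each inner product $\ip{X_i}{\theta}$. Integration by parts shows that a simple function of $\theta$ has the same expectation as a weighted sample mean, in which only samples with a large inner product lose weight. Privacy makes $\theta$ nearly independent of each sample, so few samples lose weight and the bias is small. Since the identity is exact, name-and-shame can then remove the remaining bias.

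\subsection{Related Work}

Our starting point is \cite{KMRSSU23}. The model is theirs, as is the idea of correcting the bias of a pure DP estimator by name-and-shame. The closest other work is by Nikolov and Tang~\cite{NT24}, who study exactly unbiased estimators on bounded domains. They combine the Hammersley--Chapman--Robbins bound with Cauchy--Schwarz on the exceptional event of approximate DP, for input distributions within distance $1/n$. Our contraction argument has the same outline, but it tracks how the bound scales with that distance. Derumigny and Schmidt-Hieber~\cite{DS23} develop inequalities like Lemma~\ref{lem:change} as a general tool for bias-variance tradeoffs. Part (i) of Lemma~\ref{lem:contraction} is a version of a lemma of Karwa and Vadhan~\cite{KV18}. Private forms of Assouad's method appear in \cite{BD14,ASZ21}.

Without a bias constraint, private estimation under moment bounds is well understood~\cite{BD14,KSU20,HKM22,Nar23,Low26}. Our coarse estimator is an exponential mechanism~\cite{MT07} with a robust score, in the manner of \cite{HKM22}, and we do not claim its rate as new. Fingerprinting goes back to \cite{BUV14,DSSUV15}. We use its score form~\cite{CWZ23} together with the divergence theorem, as suggested in \cite{PH24}, on the rare Gaussian outliers of Narayanan~\cite{Nar23}. The heavy-tailed lower bounds of \cite{Nar23,Low26} do not constrain the bias, and they require $\delta$ to be polynomially small in the dimension.

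Catoni and Giulini~\cite{CG17} use soft truncation of inner products with a random vector for non-private mean estimation. The use of privacy to decouple an output from one sample comes from adaptive data analysis~\cite{DFHPRR15}, and Lowy~\cite{Low26} applies it to clipping bias. Geometric noise is due to \cite{GRS09}.

\section{Main Lower Bound}\label{sec:lower}

The following theorem is the lower half of Theorem~\ref{thm:general}, under slightly weaker hypotheses.

\begin{thm}[Bias-Accuracy-Privacy Lower Bound]\label{thm:lower}
Let $\lambda>1$ and $\beta\in[0,1/4]$. If $d=1$, or $\lambda\le2$, or $\delta\le\eps^2\le1$, then $\cR_{\lambda,d}(n,\eps,\delta,\beta)\gtrsim\rho$.
\end{thm}

Throughout this section, $M$ is an $(\eps,\delta)$-DP estimator with finite MSE $\alpha^2$ and bias $b\le\min\{\alpha,\beta\}$. For $q\in(0,1]$ define
\[
h(q)=q^{1-1/\lambda},\qquad D(q)=\min\bigl\{Nq,\ (Nq\kappa)^2+Nq\delta\bigr\}.
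\]
Outliers of total mass $q$ can move the mean by about $h(q)$, and $D(q)$ measures how much the output can reveal about this move. The next two subsections show, in complementary cases, that
\begin{equation}\label{eq:key}
h(q)/2-b\lesssim\alpha\sqrt{D(q)}\qquad\text{whenever }D(q)\le1/10.
\end{equation}

\subsection{Negative Result via Contraction}\label{sec:contraction}

For distributions $Q_0,Q_1$ with densities $f_0,f_1$, let $\Delta(Q_0,Q_1)=\int(f_1-f_0)^2/(f_0+f_1)$. This is the Le Cam divergence, up to normalization. Clearly $\Delta\le2\TV$.

\begin{lem}[Contraction]\label{lem:contraction}
Suppose $\TV(P_0,P_1)\le p\le1$, and let $Q_j$ be the law of $M(X)$ for $X\sim P_j^n$. Put $k=np$ and $\eta=k(e^\eps-1)$. Then
\begin{enumerate}
\item[(i)] $Q_1(E)\le e^\eta\,(Q_0(E)+k\delta)$ for all events $E$, and the same holds with $0$ and $1$ exchanged;
\item[(ii)] $\Delta(Q_0,Q_1)\le10\min\{k,\ k^2\kappa^2+k\delta\}$.
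\end{enumerate}
\end{lem}

\begin{proof}
Write $P_j=(1-p)P_*+pP_j'$. Let $H_i$ be the law of the output when the first $i$ samples come from $P_1$ and the rest from $P_0$. Fix $i$ and $E$. Let $a_*,a_0,a_1$ be the probabilities of $E$ when sample $i$ is instead drawn from $P_*,P_0',P_1'$ respectively. Then
\[
H_i(E)-H_{i-1}(E)=p(a_1-a_0),\qquad H_{i-1}(E)\ge\min\{a_*,a_0\}.
\]
Privacy gives $a_1\le e^\eps\min\{a_*,a_0\}+\delta$. Hence $H_i(E)\le(1+p(e^\eps-1))H_{i-1}(E)+p\delta$, and (i) follows by iteration. Privacy also gives $a_1-a_0\le1-e^{-\eps}+\delta$, so
\[
\TV(Q_0,Q_1)\le k\min\{1,\ 1-e^{-\eps}+\delta\}.
\]
In particular $\Delta\le2k$. For the other bound, note that $\eta\cdot k(1-e^{-\eps})=4k^2\sinh^2(\eps/2)\le k^2\kappa^2$. If $\eta>1$, this already gives $\Delta\le2\TV\le2k^2\kappa^2+2k\delta$.

Suppose $\eta\le1$. Let $r=(f_1-e^\eta f_0)_+$, so that $\int r\le ek\delta$ by (i). On the set where $f_1>f_0$ we have $f_1-f_0\le(e^\eta-1)f_0+r$, and therefore
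\[
\frac{(f_1-f_0)^2}{f_0+f_1}\le(e^\eta-1)(f_1-f_0)+r\le2\eta(f_1-f_0)+r.
\]
The set where $f_0>f_1$ is symmetric. Thus $\Delta\le4\eta\TV+2ek\delta\le4k^2\kappa^2+(4+2e)k\delta$.
\end{proof}

\begin{lem}[Change of Expectation]\label{lem:change}
Let $Q_0,Q_1$ be distributions on $\R$ with means $m_0,m_1$ and variances $s_0^2,s_1^2$. If $\Delta=\Delta(Q_0,Q_1)\le1$, then $(m_1-m_0)^2\le2\Delta(s_0^2+s_1^2)$.
\end{lem}

\begin{proof}
Let $c=(m_0+m_1)/2$. Applying Cauchy--Schwarz to $m_1-m_0=\int(y-c)(f_1-f_0)$ gives $(m_1-m_0)^2\le\Delta\bigl(s_0^2+s_1^2+(m_1-m_0)^2/2\bigr)$. Now rearrange.
\end{proof}

\begin{prop}[Outliers on the Coordinate Axes]\label{prop:cube}
If $d=1$ or $\lambda\le2$, then \eqref{eq:key} holds.
\end{prop}

\begin{proof}
Let $w=\frac12\sqrt d\,q^{-1/\lambda}$. For $\sigma\in\{\pm1\}^d$, let $P_\sigma$ put mass $q/d$ on each of the points $\sigma_jwe_j$ and the remaining mass on the origin. Its mean is $\frac{h(q)}{2\sqrt d}\sigma\in\B$. For a unit vector $u$, our hypothesis gives
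\[
\E|\ip uX|^\lambda=qw^\lambda\cdot\frac1d\sum_j|u_j|^\lambda\le qw^\lambda d^{-\lambda/2}=2^{-\lambda}.
\]
Centering at most doubles an $L^\lambda$ norm, so $P_\sigma\in\cP_{\lambda,d}$.

Let $g_j(\sigma)$ and $s_j^2(\sigma)$ be the mean and variance of the $j$th coordinate of $M$ under $P_\sigma$. Let $\sigma^j$ be $\sigma$ with its $j$th sign flipped. We have $\TV(P_\sigma,P_{\sigma^j})=q/d$, so by Lemma~\ref{lem:contraction} the two output laws have divergence at most $10D(q)\le1$. Post-processing does not increase the bound of that lemma, so the same holds for their $j$th coordinates. For uniformly random $\sigma$, Lemma~\ref{lem:change} and Jensen's inequality give
\[
\E_\sigma[\sigma_jg_j(\sigma)]\le\tfrac12\E_\sigma|g_j(\sigma)-g_j(\sigma^j)|\le\sqrt{10D(q)\,\E_\sigma s_j^2(\sigma)}.
\]
Sum over $j$. The left side is at least $\sqrt d\,(h(q)/2-b)$ by the definition of bias. The right side is at most $\alpha\sqrt{10dD(q)}$ by Cauchy--Schwarz.
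\end{proof}

\subsection{Negative Result via Fingerprinting}\label{sec:fingerprinting}

\begin{prop}[Gaussian Outliers]\label{prop:gauss}
Let $\lambda\ge2$ and $q\in(0,1]$. Then $h(q)/2-b\lesssim\alpha\sqrt{Nq}$. If $\delta\le\eps^2\le1$, then also $h(q)/2-b\lesssim\alpha\sqrt{(Nq\eps)^2+Nq\delta}$. In particular \eqref{eq:key} holds in that case.
\end{prop}

\begin{proof}
Let $w=\frac12q^{-1/\lambda}$, and let $1/r$ be the $L^\lambda$ norm of a standard normal variable. For $\|\theta\|\le1$, draw
\[
X_i=B_iw(\theta+rZ_i),\qquad B_i\sim\mathsf{Bernoulli}(q),\quad Z_i\sim\mathcal N(0,I_d),
\]
all independently, and call the law of one sample $P_\theta$. Its mean is $\mu=h(q)\theta/2$. We have $X_i-\mu=w(B_i-q)\theta+wrB_iZ_i$ and $\E|B_i-q|^\lambda\le q$. So each summand has $L^\lambda$ norm at most $1/2$ in every direction, and $P_\theta\in\cP_{\lambda,d}$.

Let $g(\theta)=\E M(X)$. Given $B_1,\dots,B_n$, the data form a Gaussian location family. Since $M$ is square integrable, $g$ is smooth and we may differentiate under the integral sign. With $U=M(X)-\mu$, this gives
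\begin{equation}\label{eq:div}
r\operatorname{div}g(\theta)=\sum_{i=1}^n\E[B_i\ip U{Z_i}].
\end{equation}
By the divergence theorem, the average of $\operatorname{div}g$ over the unit ball is $d$ times the average of $\ip{g(\theta)}\theta$ over the unit sphere. It is therefore at least $d(h(q)/2-b)$. It remains to bound \eqref{eq:div} from above for each fixed $\theta$. Put $m=nq$. Cauchy--Schwarz gives the bound $\alpha\sqrt{md}$, which proves the first claim.

Now assume $\delta\le\eps^2\le1$. For a dataset $x$, let $f$ be the density of $M(x)-\mu$. Let $f_i$ be the density of the same quantity after $x_i$ is replaced by a fresh sample from $P_\theta$. By privacy, both $\int(f-e^\eps f_i)_+$ and $\int(f_i-e^\eps f)_+$ are at most $\delta$. Decompose
\[
f=c_if+\ell_if_i,\qquad c_i=(1-e^\eps f_i/f)_+\in[0,1],\qquad\ell_i=\min\{f/f_i,e^\eps\}.
\]
We have $|\ell_i-1|\le e^\eps-1+(e^{-\eps}-\ell_i)_+$, where the last term is at most $1$ and has $f_i$-integral at most $\delta$. So, for every $x$,
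\begin{equation}\label{eq:pieces}
\int c_if\le\delta,\qquad\Bigl(\int(\ell_i-1)^2f_i\Bigr)^{1/2}\le e^\eps-1+\sqrt\delta\le3\eps.
\end{equation}
Given $X$, let $U_i$ have density $f_i$. Then $U_i$ has the same law as $U$ and is independent of $(B_i,Z_i)$. In particular $\E[B_i\ip{U_i}{Z_i}]=0$, and so
\[
\E[B_i\ip U{Z_i}]=\E[B_ic_i(U)\ip U{Z_i}]+\E[B_i(\ell_i(U_i)-1)\ip{U_i}{Z_i}].
\]
By \eqref{eq:pieces} and Cauchy--Schwarz, the second term is at most $3\eps\sqrt q\cdot\alpha\sqrt q$. These terms sum to at most $3m\eps\alpha$.

We treat the first terms together. Let $K=\sum_iB_i$, and let $\mathbf Z$ be the $d\times K$ matrix whose columns are the $Z_i$ with $B_i=1$. The operator norm of a standard Gaussian $d\times K$ matrix has mean at most $\sqrt d+\sqrt K$ and variance at most $1$~\cite{DS01}. Hence $\E[\|\mathbf Z\|_{\rm op}^2\mid K]\le3(d+K)$. The first bound in \eqref{eq:pieces} holds conditionally on all of the $B_j$ and $Z_j$, so
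\[
\E\Bigl\|\sum_iB_ic_i(U)Z_i\Bigr\|^2\le\E\Bigl[\|\mathbf Z\|_{\rm op}^2\sum_iB_ic_i(U)\Bigr]\le3\delta\,\E[K(d+K)]\le6\delta dm+3\delta m^2.
\]
By Cauchy--Schwarz and $\delta\le\eps^2$, the first terms sum to at most $\alpha(\sqrt{6\delta dm}+2m\eps)$. In total \eqref{eq:div} is at most $\alpha(5m\eps+\sqrt{6\delta dm})$. Dividing by $d$ proves the second claim, and \eqref{eq:key} follows because $\eps\le\kappa$.
\end{proof}

\subsection{Choosing the Outlier Mass}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Inequality \eqref{eq:key} holds by Proposition~\ref{prop:cube} or Proposition~\ref{prop:gauss}. Fix a finite $v\in[v_0,V]$ and let $p=v^{-\lambda}$. Substituting shows that $F(v)\le3h(p)^2/D(p)$. Since $v\ge v_0$, we have $Np\min\{\kappa,1\}\le1$. Together with $\delta\le\kappa$, this gives $D(p)\le2$. Let $L=4^{\lambda/(\lambda-1)}$. We distinguish two cases.

Suppose $D(p)\ge1/(10L^2)$. Take $q=p/20$, so that $D(q)\le D(p)/20\le1/10$. Since $b\le\alpha$, \eqref{eq:key} gives $\alpha^2\gtrsim h(p)^2\gtrsim h(p)^2/D(p)$.

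Suppose $D(p)<1/(10L^2)$. Then $v\le\beta^{-1/(\lambda-1)}$. Indeed, otherwise $v=V=v_0>1$, so $Np\min\{\kappa,1\}=1$ and $D(p)\ge1$. Thus $h(p)\ge\beta$. Take $q=\min\{1,Lp\}$. Then $h(q)=\min\{1,4h(p)\}\ge4b$ and $D(q)\le L^2D(p)\le1/10$. Now \eqref{eq:key} gives $\alpha^2\gtrsim h(q)^2/D(q)\gtrsim h(p)^2/D(p)$.

In both cases $\alpha^2\gtrsim F(v)$. It remains to show $\alpha^2\gtrsim1/N$. For $\lambda\le2$ this holds because $F\ge1/N$. For $\lambda>2$ it is the first claim of Proposition~\ref{prop:gauss} with $q=1$.
\end{proof}

\subsection{The Leading Constant for Unbiased Estimators}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unbiased}]
Let $\lambda=2$ and $b=0$. We let $q\to0$ with everything else fixed. Let $P$ put mass $q$ on each point $q^{-1/2}e_j$ and the rest on the origin. Let $P^j$ be obtained from $P$ by moving the $j$th atom to the origin. For $q\le1/(4d)$ these distributions lie in $\cP_{2,d}$, and $P\ge(1-2q)P^j$ as measures.

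Let $f$ and $f'$ be the densities of the coordinate $M_j$ under $P$ and $P^j$. Their means are $\sqrt q$ and $0$. With $\eta=nq(e^\eps-1)$, put $r=(f-e^\eta f')_+$. Then $r\le f$, and $\int r\le e^\eta nq\delta$ by Lemma~\ref{lem:contraction}(i). Since $f\ge(1-2nq)f'$, we also have $|f-r-f'|\le O(q)f'$. By Cauchy--Schwarz,
\[
\sqrt q=\int y\,(f-f')\le O(q)\,\alpha+\sqrt{e^\eta nq\delta\;\E_P[M_j^2]}.
\]
Hence $\E_P[M_j^2]\ge(1-o(1))/(n\delta)$. Summing over $j$ gives $\alpha^2+dq\ge(1-o(1))d/(n\delta)$.
\end{proof}

\section{Low-Bias Estimators in One Dimension}\label{sec:onedim}

We begin with tools that are valid in any dimension. From now on, $\gamma=\min\{\lambda,2\}$.

\subsection{Lemmata}

\begin{lem}\label{lem:trade}
Every $(\eps+\delta/2,\delta/2)$-DP algorithm is $(\eps,\delta)$-DP.
\end{lem}

\begin{proof}
If $a\le e^{\eps+\delta/2}a'+\delta/2$ and $0\le a\le1$, then $a\le e^{-\delta/2}a+\delta/2\le e^\eps a'+\delta$.
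\end{proof}

\begin{lem}[Truncation]\label{lem:trunc}
Let $X\sim P\in\cP_{\lambda,d}$, let $v\ge1$, and put $\hat X=X\cdot\I[\|X\|\le v\sqrt d]$. Then $\|\E\hat X-\mu\|\lesssim v^{1-\lambda}$ and $\E\|\hat X\|^2\lesssim dv^{2-\gamma}$. If $\lambda\ge2$, then $\E\|X-\hat X\|^2\lesssim dv^{2-\lambda}$.
\end{lem}

\begin{proof}
Each unit marginal of $X$ has $L^\lambda$ norm at most $3/2$. For an independent standard Gaussian vector $G$, we get $\E\|X\|^\lambda\asymp\E|\ip GX|^\lambda\lesssim\E\|G\|^\lambda\lesssim d^{\lambda/2}$. The two second moment bounds follow. So does $\Pr[\hat X\ne X]\lesssim v^{-\lambda}$, and H\"older's inequality then gives $\E|\ip u{X-\hat X}|\lesssim v^{1-\lambda}$ for each unit vector $u$.
\end{proof}

For $\delta>0$, the name-and-shame estimator is
\[
\NS_\delta(y_1,\dots,y_n)=\frac1{n\delta}\sum_i\xi_iy_i,\qquad\xi_i\sim\mathsf{Bernoulli}(\delta)\text{ independent}.
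\]
It ignores each input with probability $1-\delta$, so it is $(0,\delta)$-DP. For fixed inputs, its mean is $\frac1n\sum_iy_i$ and its total variance is $\frac{1-\delta}{n^2\delta}\sum_i\|y_i\|^2$. On independent copies of a random vector $Y$, its total variance is at most $\E\|Y\|^2/(n\delta)$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:unbiased}]
The first bound is attained by $\NS_\delta(X)$, because $\E\|X_1\|^2\le d+1/4$. For the second we use the hybrid estimator of \cite{KMRSSU23} with clipping interval $\B$. Let $c_i$ be $X_i$ clipped to $\B$. Output the mean of the $c_i$, plus Laplace noise of scale $1/(n\eps)$, plus $\NS_\delta((X_i-c_i)_i)$. This is $(\eps,\delta)$-DP and unbiased. Since $|X_i-c_i|\le|X_i-\mu|$, its variance is at most $\frac1n+\frac2{n^2\eps^2}+\frac{1-\delta}{n\delta}$.
\end{proof}

\subsection{Algorithms}

Laplace noise is suboptimal for large $\eps$, and we replace it with the following procedure.

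\begin{alg}[Dyadic Private Sum]\label{alg:dyadic}
The input is $x\in[-v,v]^n$ and $\eps>0$.
\begin{enumerate}
\item For $j=0,1,2,\dots$, start a counter $C_j$ at an independent random integer with $\Pr[C_j=k]\propto e^{-\eps|k|}$.
\item For each $x_i\ne0$, find the $j$ with $v2^{-j-1}<|x_i|\le v2^{-j}$. Independently, with probability $|x_i|/(v2^{1-j})$, add $\mathrm{sign}(x_i)$ to $C_j$.
\item Output $\sum_jv2^{1-j}C_j$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:dyadic}
Algorithm~\ref{alg:dyadic} is $\eps$-DP. Its output has mean $\sum_ix_i$ and variance at most $4\sum_ix_i^2+11v^2/s^2$, where $s=2\sinh(\eps/2)$.
\end{lem}

\begin{proof}
Fix all entries except $x_i$, and let $H$ be the law of $(C_j)_j$ when $x_i=0$. Shifting one counter by $\pm1$ gives a law $H'$ with $e^{-\eps}H\le H'\le e^\eps H$. For any value of $x_i$, the law of the counters is $(1-r)H+rH'$ for some such $H'$ and some $r\le1/2$. It therefore lies between $\frac{1+e^{-\eps}}2H$ and $\frac{1+e^\eps}2H$. The ratio of these two factors is $e^\eps$, which proves privacy.

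The contribution of $x_i$ to the output has mean $x_i$ and second moment $v2^{1-j}|x_i|\le4x_i^2$. Each initial counter has mean $0$ and variance $2/s^2$. So the series converges almost surely and in $L^2$, and the initial counters contribute variance $\frac{16}3v^2\cdot2/s^2$.
\end{proof}

\begin{prop}[Estimators for $d=1$]\label{prop:onedim}
Let $d=1$, $\eps>0$, $s=2\sinh(\eps/2)$, and $v\ge1$.
\begin{enumerate}
\item[(i)] There is an $\eps$-DP estimator with bias $\lesssim v^{1-\lambda}$ and MSE $\lesssim\frac{v^{2-\gamma}}n+\frac{v^2}{n^2s^2}+v^{2-2\lambda}$.
\item[(ii)] If $\lambda\ge2$ and $\delta>0$, there is an unbiased $(\eps,\delta)$-DP estimator with MSE $\lesssim\frac1n+\frac{v^2}{n^2s^2}+\frac{v^{2-\lambda}}{n\delta}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), run Algorithm~\ref{alg:dyadic} on $\hat X_1,\dots,\hat X_n$ and divide by $n$. By Lemma~\ref{lem:dyadic}, the result has mean $\E\hat X_1$ and variance at most $\frac5n\E\hat X_1^2+\frac{11v^2}{n^2s^2}$. Now apply Lemma~\ref{lem:trunc}. For (ii), add $\NS_\delta((X_i-\hat X_i)_i)$. This restores the mean, and the added term has variance at most $\E(X_1-\hat X_1)^2/(n\delta)\lesssim v^{2-\lambda}/(n\delta)$.
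\end{proof}

\section{Low-Bias Estimators in High Dimensions}\label{sec:highdim}

Our goal in this section is the following analogue of Proposition~\ref{prop:onedim}.

\begin{prop}[Estimators for Any $d$]\label{prop:highdim}
Let $0<\eps\le1$ and $v\ge\max\{1,(N\eps)^{1/\lambda}\}$.
\begin{enumerate}
\item[(i)] There is an $\eps$-DP estimator with bias $\lesssim v^{1-\lambda}$ and MSE $\lesssim\frac1N+\frac{v^2}{N^2\eps^2}$.
\item[(ii)] If $\lambda\ge2$ and $\delta>0$, there is an unbiased $(\eps,\delta)$-DP estimator with MSE $\lesssim\frac1N+\frac{v^2}{N^2\eps^2}+\frac{v^{2-\lambda}}{N\delta}$.
\end{enumerate}
\end{prop}

The estimator has two stages. The first has the right MSE, but we have no useful control over its bias. The second reduces the bias and increases the MSE by only a constant factor.

\subsection{Coarse Estimation}

We need the symmetrization and contraction inequalities \cite[Lemma~6.3 and Theorem~4.12]{LT91} in the following form. Let $Y_i$ be independent, let $\zeta_i$ be independent random signs, and let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Then, for a separable class of integrable functions $f$,
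\begin{equation}\label{eq:LT}
\Bigl\|\sup_f\Bigl|\sum_i\bigl(\psi(f(Y_i))-\E\psi(f(Y_i))\bigr)\Bigr|\Bigr\|_{L^2}\le4\Bigl\|\sup_f\Bigl|\sum_i\zeta_if(Y_i)\Bigr|\Bigr\|_{L^2}.
\end{equation}

\begin{lem}[Coarse Estimator]\label{lem:coarse}
For $\eps>0$ and $v\ge1$, there is an $\eps$-DP estimator $\tilde\mu$ with values in $\B$ and MSE $\lesssim\frac{v^{2-\gamma}}N+v^{2-2\lambda}+\frac{v^2}{N^2\eps^2}$.
\end{lem}

\begin{proof}
Let $\hat X_i$ be as in Lemma~\ref{lem:trunc}, and let $\clip$ be the projection onto $[-v,v]$. For $c\in\B$ define
\[
S(c)=\sup_{\|u\|\le1}\frac1n\sum_i\clip\bigl(\ip u{\hat X_i-c}\bigr).
\]
Draw $\tilde\mu\in\B$ with density proportional to $e^{-\omega S(c)}$, where $\omega=n\eps/(4v)$. Changing one sample changes $\omega S$ by at most $\eps/2$, so this is $\eps$-DP.

Let $\Gamma=\sup_{c\in\B}\bigl|S(c)-\|c-\mu\|\bigr|$. The variable $\ip u{\hat X_i-c}$ has $L^\lambda$ norm at most $2$, so clipping changes its mean by at most $2^\lambda v^{1-\lambda}$. By Lemma~\ref{lem:trunc}, the mean after clipping differs from $\ip u{\mu-c}$ by $\lesssim v^{1-\lambda}$. Moreover,
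\[
\sup_{u,c}\Bigl|\sum_i\zeta_i\ip u{\hat X_i-c}\Bigr|\le\Bigl\|\sum_i\zeta_i\hat X_i\Bigr\|+\Bigl|\sum_i\zeta_i\Bigr|,
\]
and the right side has second moment $\lesssim ndv^{2-\gamma}$. So \eqref{eq:LT} gives $\E\Gamma^2\lesssim v^{2-2\lambda}+v^{2-\gamma}/N$.

Now condition on the data. The map $c\mapsto(c+\mu)/2$ sends $\B$ into itself, and hence
\[
\E\,e^{\omega\|\tilde\mu-\mu\|/2}\le e^{2\omega\Gamma}\,\frac{\int_\B e^{-\omega\|c-\mu\|/2}\,dc}{\int_\B e^{-\omega\|c-\mu\|}\,dc}\le2^de^{2\omega\Gamma}.
\]
By Markov's inequality, $\|\tilde\mu-\mu\|>4\Gamma+2(d+t)/\omega$ with probability at most $e^{-t}$. Therefore $\E\|\tilde\mu-\mu\|^2\lesssim\E\Gamma^2+d^2/\omega^2$.
\end{proof}

\subsection{Final Algorithm}

Let $\phi$ be the odd function with
\[
\phi'(t)=\begin{cases}1&|t|\le1,\\ \cos^2\bigl(\pi(|t|-1)/4\bigr)&1\le|t|\le3,\\ 0&|t|\ge3.\end{cases}
\]
It is twice continuously differentiable, and
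\begin{equation}\label{eq:phi}
|\phi|\le2,\quad\phi(t)^2\le2|t|^\gamma,\quad|\phi(t)-t|\le|t|^\lambda,\quad\max\{|1-\phi'(t)|,|\phi''(t)|\}\le\I[|t|>1].
\end{equation}

\begin{alg}[Low-Bias Private Mean]\label{alg:fine}
The input is $X_1,\dots,X_n\in\R^d$. Set $m=\lceil n/2\rceil$, $\tau=\eps/8$, and $a=dv/(m\tau)$.
\begin{enumerate}
\item Compute $\tilde\mu$ from $X_{m+1},\dots,X_n$ by Lemma~\ref{lem:coarse}. If $n=1$, let $\tilde\mu=0$.
\item Let $Y_i=X_i-\tilde\mu$ for $i\le m$. Draw $\theta\in\R^d$ from the density
\[
f(\theta)\propto\exp\Bigl(-\frac d\lambda\|\theta\|^\lambda+\tau\sum_{i=1}^m\phi(t_i)\Bigr),\qquad t_i=\frac{\ip{Y_i}\theta}v.
\]
\item Let $T=a\|\theta\|^{\lambda-2}\theta$. The pure DP output is $M_0=\tilde\mu+T$.
\item If $\delta>0$, the unbiased output is $M_1=M_0+\NS_\delta\bigl(((1-\phi'(t_i))Y_i)_{i\le m}\bigr)$.
\end{enumerate}
\end{alg}

Given $\tilde\mu$, changing one sample changes the exponent in step 2 by at most $4\tau=\eps/2$, so that step is $\eps$-DP. Given $\tilde\mu$ and $\theta$, step 4 is $(0,\delta)$-DP. Step 1 is $\eps$-DP and uses a disjoint set of samples. So $M_0$ is $\eps$-DP and $M_1$ is $(\eps,\delta)$-DP.

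For the rest of the analysis we may assume that
\begin{equation}\label{eq:vlarge}
v^\lambda\ge\lambda2^\lambda N\eps\qquad\text{and}\qquad v^\gamma\ge\lambda N\eps^2.
\end{equation}
To see this, replace $v$ by a constant multiple of $\max\{v,(N\eps^2)^{1/\gamma}\}$. For $\lambda\le2$ the maximum is $v$. For $\lambda>2$ the replacement increases $v^2/(N\eps)^2$ by at most a constant factor plus $O(1/N)$, and it decreases the other bounds in Proposition~\ref{prop:highdim}.

Write $\nu=\mu-\tilde\mu$ and $R=\|\theta\|$. Note that $a\asymp v/(N\eps)$. By \eqref{eq:vlarge}, all three terms in Lemma~\ref{lem:coarse} are $\lesssim a^2$, so
\begin{equation}\label{eq:nu}
\E\|\nu\|^2\lesssim a^2.
\end{equation}
This also holds for $n=1$, since then $a\ge1$. Given $\tilde\mu$, the $Y_i$ are i.i.d.\ with mean $\nu$, and their unit marginals have $L^\lambda$ norm at most $1+\|\nu\|\le2$.

The analysis rests on three lemmata. The first says that $\theta$ is not too long.

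\begin{lem}\label{lem:radius}
$\E R^{2\lambda-2}\lesssim1$.
\end{lem}

\begin{proof}
Condition on $\tilde\mu$ and put $z=\|\nu\|/a$. Let $f_0$ be the probability density proportional to $e^{-d\|\theta\|^\lambda/\lambda}$, and let $\Phi(\theta)=\tau\sum_i\phi(t_i)$. Since $f_0$ is even and $\Phi$ is odd, Jensen's inequality gives $\int f_0e^\Phi\ge1$. So $f\le f_0e^\Phi$ for every dataset.

Fix $\theta$ and average over the $Y_i$. Using $e^x\le1+x+x^2$ for $|x|\le1$, then \eqref{eq:phi} and \eqref{eq:vlarge}, we get
\[
\log\E e^{\Phi(\theta)}\le m\tau\Bigl(\frac{\|\nu\|R}v+\frac{2^\lambda R^\lambda}{v^\lambda}\Bigr)+\frac{8m\tau^2R^\gamma}{v^\gamma}\le d\Bigl(zR+\frac{R^\lambda+R^\gamma}{8\lambda}\Bigr).
\]
By Young's inequality and $R^\gamma\le1+R^\lambda$, the right side is at most $d(R^\lambda/(2\lambda)+A)$ for some $A\lesssim1+z^{\lambda/(\lambda-1)}$. The marginal density of $\theta$ is therefore at most $f_0\,e^{d(R^\lambda/(2\lambda)+A)}$. By scaling,
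\[
\E\,e^{dR^\lambda/(4\lambda)}\le e^{dA}\int f_0\,e^{3d\|\theta\|^\lambda/(4\lambda)}\,d\theta=4^{d/\lambda}e^{dA}.
\]
So $R^\lambda/(4\lambda)>A+2+t$ with probability at most $e^{-t}$, and $\E[R^{2\lambda-2}\mid\tilde\mu]\lesssim1+z^2$. Now average over $\tilde\mu$ and use \eqref{eq:nu}.
\end{proof}

The second says that a sample is rarely clipped, even though $\theta$ depends on it.

\begin{lem}[Decoupling]\label{lem:decouple}
Let $k\in\{1,2\}$ with $k\le\lambda$. For every unit vector $u$,
\[
\E\bigl[|\ip u{Y_1}|^k\,\I[|t_1|>1]\bigr]\lesssim v^{k-\lambda}.
\]
\end{lem}

\begin{proof}
Condition on $\tilde\mu$, and let $Y'$ be a copy of $Y_1$ that is independent of the $Y_i$ and $\theta$. Let $\theta'$ be the output of step 2 when $Y_1$ is replaced by $Y'$. By privacy, the law of $(Y_1,\theta)$ is at most $e^\eps$ times the law of $(Y_1,\theta')$. The latter is also the law of $(Y',\theta)$. So, by H\"older's inequality, the expectation in the lemma is at most
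\[
e\cdot\E\bigl[|\ip u{Y'}|^k\,|\ip{Y'}\theta/v|^{\lambda-k}\bigr]\le e\,2^\lambda v^{k-\lambda}\,\E R^{\lambda-k}.
\]
Since $0\le\lambda-k\le2\lambda-2$, Lemma~\ref{lem:radius} completes the proof.
\end{proof}

The third is Stein's identity for the density $f$. It identifies the expectation of $T$ exactly.

\begin{lem}[Integration by Parts]\label{lem:stein}
Let $W=T-\frac1m\sum_i\phi'(t_i)Y_i$. Conditionally on the data and $\tilde\mu$, the vector $W$ has mean zero. If $\lambda\ge2$, then $\E\|W\|^2\lesssim a^2$.
\end{lem}

\begin{proof}
Differentiating gives $W=-\frac ad\nabla\log f(\theta)$. The density $f$ is continuously differentiable, and twice so if $\lambda\ge2$. It and these derivatives decay faster than any polynomial. The first claim is thus the identity $\int\nabla f=0$.

For $\lambda\ge2$, the Laplacian $\nabla^2f$ also integrates to zero, which says that $\int f\|\nabla\log f\|^2=-\int f\,\nabla^2\log f$. We compute
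\[
-\nabla^2\log f=d(d+\lambda-2)R^{\lambda-2}-\frac\tau{v^2}\sum_i\phi''(t_i)\|Y_i\|^2.
\]
Multiply by $a^2/d^2$ and take expectations. By \eqref{eq:phi},
\[
\E\|W\|^2\le(\lambda-1)a^2\,\E R^{\lambda-2}+\frac1{m\tau}\E\bigl[\|Y_1\|^2\,\I[|t_1|>1]\bigr].
\]
The first term is $\lesssim a^2$ by Lemma~\ref{lem:radius}. Summing Lemma~\ref{lem:decouple} over a basis bounds the second by a constant times $v^{2-\lambda}/(N\eps)$. This is $\lesssim a^2$ because $v^\lambda\ge N\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:highdim}]
Let $\bar X$ be the mean of $X_1,\dots,X_m$. By the definition of $W$,
\[
M_0=\bar X+W-\frac1m\sum_i(1-\phi'(t_i))Y_i.
\]
By Lemma~\ref{lem:stein}, $\E M_0-\mu=-\E[(1-\phi'(t_1))Y_1]$. By \eqref{eq:phi} and Lemma~\ref{lem:decouple} with $k=1$, this vector has norm $\lesssim v^{1-\lambda}$. Also $M_0-\mu=T-\nu$ and $\|T\|=aR^{\lambda-1}$. So $M_0$ has MSE $\lesssim a^2$, by \eqref{eq:nu} and Lemma~\ref{lem:radius}. This proves (i).

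For (ii), let $\xi_i$ be the coins used by $\NS_\delta$. Then
\[
M_1-\mu=(\bar X-\mu)+W+\frac1m\sum_i\Bigl(\frac{\xi_i}\delta-1\Bigr)(1-\phi'(t_i))Y_i.
\]
Each of the three terms has mean zero, so $M_1$ is unbiased. The first has second moment at most $d/m$, and the second $\lesssim a^2$. The third has second moment at most $\frac1{m\delta}\E[\|Y_1\|^2\,\I[|t_1|>1]]\lesssim v^{2-\lambda}/(N\delta)$.
\end{proof}

\subsection{Combining the Estimators}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we may assume $\rho<\infty$. If $d=1$, we use Proposition~\ref{prop:onedim} with privacy parameters $\eps'=\eps+\delta/2$ and $\delta/2$. Here $2\sinh(\eps'/2)\ge\kappa/2$. If $d>1$, we use Proposition~\ref{prop:highdim} with parameters $\eps'=\min\{1,\eps+\delta/2\}$ and $\delta/2$. Here $\kappa\lesssim\eps'\le\min\{\kappa,1\}$, so every $v\ge v_0$ is admissible. In both cases the estimators are $(\eps,\delta)$-DP by Lemma~\ref{lem:trade}. We have three options.

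\emph{Pure DP.} If $V<\infty$, apply part (i) with $v$ a large enough constant multiple of $V$. The bias is then at most $V^{1-\lambda}\le\beta$. Since $V^\lambda\ge N\min\{\kappa,1\}$, the term $V^{2-2\lambda}$ is at most $V^{2-\lambda}/N+V^2/(N\kappa)^2$. Hence
\[
\cR_{\lambda,d}\lesssim\frac{V^{2-\gamma}}N+\frac{V^2}{N^2\kappa^2}.
\]

\emph{Name-and-shame.} Let $\delta>0$. If $\lambda\ge2$, then $\NS_\delta(X)$ is unbiased and has MSE $\lesssim1/(N\delta)$. If $\lambda<2$, then $V<\infty$, and we apply $\NS_\delta$ to the truncated samples of Lemma~\ref{lem:trunc}, with $v$ a large enough constant multiple of $V$. The bias is at most $V^{1-\lambda}\le\beta$. The MSE is $\lesssim V^{2-\lambda}/(N\delta)$, since $V^\lambda\ge N\delta$.

\emph{Both.} Let $\lambda\ge2$ and $0<\delta\le N\kappa^2$. Apply part (ii) with $v=v_c\ge v_0$. The estimator is unbiased and has MSE $\lesssim\frac1N+\frac1{N\delta}\bigl(\frac\delta{N\kappa^2}\bigr)^{1-2/\lambda}$.

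For $\lambda<2$, the better of the first two options has MSE $\lesssim F(V)$. For $\lambda\ge2$, the best of the three matches \eqref{eq:explicit}.
\end{proof}

\section*{Discussion and Future Work}

In one dimension, the order of the tradeoff is now known for all $n,\eps,\delta,\lambda$ and all $\beta\le1/4$. In higher dimensions two ranges are not covered. We have no matching upper bound for $\eps>1$. For $\lambda>2$, our upper bound holds for every $\delta$, but our lower bound assumes $\delta\le\eps^2$. We do not know whether the formula of Theorem~\ref{thm:general} remains correct for larger $\delta$ in that case.

We also make no claim about the running time of Algorithm~\ref{alg:fine}, whose second step samples from a density that need not be log-concave. It would be useful to attain the same rate in polynomial time, especially under pure DP.

\end{document}
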